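# Complete Vacuum Initial Data with Borderline Decay and Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complete maximal solutions of the vacuum constraint equations with borderline decay, $g=O(1)$ and $k=O(r^{-1})$, without any smallness assumption. They are parametrized by a Yamabe positive conformal class, a transverse-traceless tensor obeying explicit tail conditions, and a constant. Every such conformal class carries an infinite-dimensional family of solutions whose curvature has exact order $r^{-2}$ at every scale. For small data on $\mathbb R^3$ we also allow nonzero mean curvature. This extends the existence theorem of Chen and Klainerman, which concerns small data on an exterior region. The main device is to let the conformal factor drift like a power of $r$ and to choose the radial coordinate afterwards.

**Contents.** 1. Introduction · 2. Setup · 3. The Scalar-Flat Representative · 4. Precise Statement and Proof of the Classification · 5. Existence of Free Data · 6. Small Data with General Mean Curvature · A. Technical Lemmas

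## 1 Introduction

We study non-decaying solutions, on complete 3-manifolds, of the vacuum constraint equations
$$\mathcal C_{Ham}:=R_g+(\operatorname{tr}k)^2-|k|^2=0,\qquad \mathcal C_{Mom}:=\operatorname{div}k-d\operatorname{tr}k=0.\tag{1.1}$$
A solution is *maximal* if $\operatorname{tr}k=0$.

### 1.1 Borderline decay

The scale-invariant asymptotic condition for (1.1) is
$$g-\delta=O_s(\varepsilon),\qquad k=O_{s-1}(\varepsilon r^{-1}),\tag{1.2}$$
where each of the indicated derivatives gains a factor $r^{-1}$. Shen proved exterior stability of Minkowski space under (1.2) in [Sh24]. In [Sh26] he proved global stability for maximal data that are also small in the critical weighted Sobolev norm, the *weak borderline* class. Two constructions reach this threshold.

- Shen–Wan [SW] obtain small weak borderline data on $\mathbb R^3$ from the solution operators of Mao–Tao [MT].
- Chen–Klainerman [CK26] obtain data that saturate (1.2), by integrating the system of [CK25] outward from a sphere. Their solutions live on $(r_0,\infty)\times\mathbb S^2$. They allow large free data on a short interval of radii, but need smallness to reach infinity.

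We remove both the inner boundary and the smallness. In the maximal case we also determine all solutions.

#### 1.1.1 Short review of the conformal method

Let $h$ be scalar-flat, and let $\sigma$ be trace-free and divergence-free (TT) for $h$. Then $(g,k)=(\phi^4h,\phi^{-2}\sigma)$ is a maximal solution of (1.1) exactly when
$$-8\Delta_h\phi=|\sigma|_h^2\,\phi^{-7}.\tag{1.3}$$
For asymptotically flat data one imposes $\phi\to1$. The conformal classes that occur are the Yamabe positive ones [CB, Ma]; see [BGIMW] for recent refinements. Chruściel–Mazzeo [CM] treat ends of cylindrical type and ends asymptotic to a fixed cone. The relation between positive conformal classes with product ends and almost conical metrics appears in Akutagawa–Botvinnik [AB].

#### 1.1.2 Main difficulties at the borderline

The usual form of the method does not reach (1.2), as noted in [SW]. There are three obstacles.

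1. If $R_h\sim\pm\varepsilon r^{-2}$, the factor that makes $h$ scalar-flat behaves like a nonzero power of $r$. The new metric then violates (1.2).
2. A large borderline metric need not converge at infinity, so there is no model operator to perturb from.
3. A tensor $\sigma$ of exact order $r^{-1}$ never produces a borderline solution of (1.3), as Theorem 4.2 will show.

### 1.2 Choice of gauge

We allow $\phi$ to drift, and then replace $r$ by a new radius $\rho\approx r\phi^2$. For the scalar-flat factor, Yamabe positivity forces $\rho$ to grow at a definite rate, which settles the first two points. For the third, we let $\sigma$ decay faster than $r^{-1}$ and take the solution of (1.3) that tends to *zero*. In the radius $\rho$, the tensor $k$ then has the critical size.

### 1.3 First statement of the main result

**Definition 1.1.** A pair $(g,k)$ is *borderline* if, in some chart at infinity,
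$$g\ge C^{-1}\delta,\qquad |\partial^jg|\le C_jr^{-j},\qquad |\partial^jk|\le C_jr^{-1-j}\qquad(j\ge0).$$
A metric $g$ is borderline if $(g,0)$ is. A borderline pair is *strictly borderline* if, for some $C$ and all large $R$,
$$\sup_{R\le r\le CR}r^2|\mathrm{Ric}_g|\ge C^{-1}.$$

The constants need not be small. Strictness does not depend on the chart. It implies the lower bound in [CK26, Definition 1.1] in every borderline chart, since $g-\delta\to0$ would force $r^2\mathrm{Ric}_g\to0$ by interpolation.

**Theorem 1.2 (First version of the main result).** *Let $M$ be a connected 3-manifold that is diffeomorphic, outside a compact set, to the exterior of a ball.*

1. *A borderline metric on $M$ is conformal to the metric of a maximal borderline solution if and only if its Yamabe invariant is positive.*
2. *The maximal borderline solutions on $M$ correspond bijectively to admissible triples $(h,\sigma,c)$ modulo scaling. Here $h$ is a scalar-flat borderline metric, $\sigma$ is TT, and $c=\lim\phi\ge0$. Admissibility is an explicit condition on the tail of $\sigma$ (Definition 4.1).*
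3. *The conformal class of every Yamabe positive borderline metric carries an infinite-dimensional family of strictly borderline maximal solutions. Their size can be made arbitrarily large, in every chart.*
4. *On $\mathbb R^3$, every small borderline pair, maximal or not, can be corrected to a small solution. There are arbitrarily small, strictly borderline maximal solutions on $\mathbb R^3$. Every small exterior solution is asymptotic to a solution on $\mathbb R^3$.*

Some comments on the proof and its scope follow.

- Parts 1–4 are proved in Sections 3–6, in that order.
- The key estimate is $\phi^8\approx c^8+\int_{r'\ge r}|\sigma|^2/r'$. We prove it for admissible data and, conversely, for every borderline solution. General Green potential bounds for equations with negative exponents are due to Grigor'yan–Verbitsky [GV].
- Our free data are conformal data, rather than the four scalars of [CK26]. For large data we treat only the maximal case. We make no claim about the evolution problem.

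## 2 Setup

### 2.1 Borderline metrics

All tensors are smooth unless stated otherwise. A *chart at infinity* is a diffeomorphism $x:E\to\{|x|\ge1\}$, where $E\subset M$ is closed and $M\setminus E$ is relatively compact. We extend $r=|x|$ smoothly to $M$, with $\frac12\le r<1$ off $E$. We put $B_R=\{r\le R\}$ and $S_R=\{r=R\}$.

We write $T=O_\infty(w)$ if $|\partial^jT|\le C_jwr^{-j}$ on $E$ for all $j$. In Sections 2–5, the constants in $\lesssim$ and $\approx$ may depend on the data, but never on the point or the radius.

A borderline metric $h$ is complete, and $r\approx1+d_h(o,\cdot)$ for any base point $o$. Coordinate derivatives can be replaced by covariant ones in the definition of $O_\infty$. Hence all charts in which $h$ is borderline have comparable radii and give the same meaning to $O_\infty$.

The metrics $R^{-2}h$ on $\{R/4\le r\le4R\}$ have uniformly bounded geometry. The Harnack and Schauder estimates therefore give
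$$u>0,\quad \Delta_hu=Vu,\quad V=O_\infty(r^{-2})\quad\Longrightarrow\quad d\log u=O_\infty(r^{-1}).\tag{2.1}$$

### 2.2 Conformal changes

If $g=\phi^4h$ and $k=\phi^{-2}\sigma$ with $\sigma$ trace-free, then
$$R_g=\phi^{-5}(-8\Delta_h\phi+R_h\phi),\qquad |k|_g^2=\phi^{-12}|\sigma|_h^2,\qquad \operatorname{div}_gk=\phi^{-6}\operatorname{div}_h\sigma.\tag{2.2}$$
The conformally invariant Yamabe constant is
$$\mathcal Y(h)=\inf_{0\ne u\in C_c^\infty}\frac{Q(u)}{\|u\|_{L^6}^2},\qquad Q(u)=\int_M\big(8|\nabla u|^2+R_hu^2\big)\,dv_h.$$

### 2.3 The change of radius

Fix a unit vector $\omega$, and write $\phi_*(\tau)$ for the value of $\phi$ at $x=\tau\omega$.

**Lemma 2.1.** *Let $h$ be borderline in the chart $x$, and let $\phi>0$ satisfy $d\log\phi=O_\infty(r^{-1})$. Assume that*
$$\rho(R):=1+\int_1^R\phi_*^2\,d\tau\lesssim R\,\phi_*(R)^2\qquad(R\ge1).\tag{2.3}$$
*Then $\rho(r)\approx r\phi^2$ and $d\log\rho/d\log r\approx1$. The map $y=\rho(r)x/r$ is a chart at infinity in which $\phi^4h$ is borderline and $d\log\phi=O_\infty(\rho^{-1})$. A covariant 2-tensor $\kappa$ is $O_\infty(r^{-1})$ in the chart $x$ if and only if $\phi^2\kappa$ is $O_\infty(\rho^{-1})$ in the chart $y$.*

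*Proof.* The function $\phi$ varies by a bounded factor on each dyadic annulus. This gives the reverse of (2.3), so $\rho\approx r\phi^2$.

Put $t=\log r$ and $q=d\log\rho/dt=r\phi_*^2/\rho\approx1$. From
$$\partial_t\log q=1+2\partial_t\log\phi_*-q,$$
all derivatives of $q$ are bounded. Thus $t\mapsto\log\rho$ is a diffeomorphism of $[0,\infty)$, and it and its inverse have bounded derivatives of all positive orders.

On the product cylinder $[0,\infty)_t\times\mathbb S^2$, the metric $h$ is borderline exactly when $r^{-2}h$ is uniformly positive and bounded with all derivatives. Likewise, $\kappa=O_\infty(r^{-1})$ exactly when $r^{-1}\kappa$ is bounded with all derivatives. These properties, and the bounds on $d\log\phi$, survive the reparametrization. Finally, with $\mu=r\phi^2/\rho$,
$$\rho^{-2}\phi^4h=\mu^2r^{-2}h,\qquad \rho^{-1}\phi^2\kappa=\mu\,r^{-1}\kappa,$$
and $\log\mu$ is bounded with all derivatives. ∎

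## 3 The Scalar-Flat Representative

The following is the precise form of part 1 of Theorem 1.2.

**Theorem 3.1.** *For a borderline metric $h$, the following are equivalent.*

(a) *$\mathcal Y(h)>0$.*

(b) *$\int r^{-2}u^2\lesssim Q(u)$ for all $u\in C_c^\infty(M)$.*

(c) *There is a function $\psi$ satisfying the hypotheses of Lemma 2.1 such that $\psi^4h$ is scalar-flat.*

(d) *$h$ is conformal to the metric of a maximal borderline solution.*

*In this case the scalar-flat metric in the conformal class is unique up to a constant factor.*

The proof combines three classical tools: IMS localization, the construction of positive solutions by exhaustion, and an Agmon-type identity.

*Proof.* **(a)⇒(b).** Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\chi(\cdot-i)^2=1$. For $L\ge1$ put $\chi_i=\chi(L^{-1}\log r-i)$. Then
$$\sum_i|\nabla\chi_i|^2\lesssim L^{-2}r^{-2},\qquad \int_{\operatorname{supp}\chi_i}r^{-3}\lesssim L.$$
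Hölder's inequality and (a) give $\int r^{-2}(\chi_iu)^2\lesssim L^{2/3}Q(\chi_iu)$. We sum over $i$ and use
$$\sum_iQ(\chi_iu)=Q(u)+8\int u^2\sum_i|\nabla\chi_i|^2.$$
The result is
$$\int r^{-2}u^2\le CL^{2/3}Q(u)+CL^{-4/3}\int r^{-2}u^2.$$
For large $L$ the last term is absorbed.

**(b)⇒(c).** The first Dirichlet eigenvalue of $-8\Delta+R_h$ on $B_R$ is positive. The solution with boundary value $1$ therefore exists and is positive. Normalize it at $o$ and let $R\to\infty$. By Harnack's inequality, a subsequence converges to a positive solution $\psi$ on $M$. By (2.1), $d\log\psi=O_\infty(r^{-1})$.

Let $\chi=1$ on $B_R$, with support in $B_{2R}$ and $|\nabla\chi|\lesssim R^{-1}$. Integration by parts gives $Q(\chi\psi)=8\int\psi^2|\nabla\chi|^2$. Hence, by (b),
$$1+\int_1^R\psi_*^2\,d\tau\lesssim\int_{B_R}r^{-2}\psi^2\lesssim Q(\chi\psi)\lesssim R\,\psi_*(R)^2.$$
This is (2.3).

**(c)⇒(d).** Apply Lemma 2.1 and take $k=0$.

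**(d)⇒(a).** A maximal solution has $R_g=|k|^2\ge0$. The Sobolev inequality of Lemma A.1 then gives $\mathcal Y(h)=\mathcal Y(g)>0$.

For uniqueness, any other scalar-flat conformal metric is $u^4\psi^4h$, with $u>0$ harmonic for the borderline metric $\psi^4h$. By Lemma A.1, $u$ is constant. ∎

In particular, every borderline metric with $R_h\ge0$ qualifies. Examples far from $\delta$ are the graphs in $\mathbb R^4$ of smooth convex functions that are homogeneous of degree one near infinity.

## 4 Precise Statement and Proof of the Classification

### 4.1 Scalar model

As motivation, take $h=\delta$ and replace $|\sigma|^2$ in (1.3) by $r^{-2-2a}$, with $0<a<2$. Then $\phi=Ar^{-a/4}$ is a solution when $A^{-8}=a(4-a)/2$. With $\rho=A^2r^{1-a/2}/(1-a/2)$ we find
$$g=d\rho^2+\Big(1-\frac a2\Big)^2\rho^2g_{\mathbb S^2},\qquad \rho^2|k|^2=\frac{2a(4-a)}{(2-a)^2}.$$
So a subcritical $\sigma$ produces a critical $k$, and the amplitude takes every positive value. At $a=2$ the cone degenerates to a cylinder. The definition below replaces the condition $0<a<2$ in general.

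### 4.2 Precise statement

Let $h$ be scalar-flat and borderline, let $\sigma$ be TT for $h$, and let $c\ge0$. Define
$$w(R)=c^8+\int_{r\ge R}\frac{|\sigma|_h^2}{r}\,dv_h\qquad(R\ge1),$$
and $w(R)=w(1)$ for $R<1$. As a function on $M$, $w$ means $w(r)$.

**Definition 4.1.** The triple $(h,\sigma,c)$ is *admissible* if $0<w(R)<\infty$ for all $R$, and
$$\sigma=O_\infty(r^{-1}w^{1/2}),\qquad \int_1^Rw^{1/4}\,d\tau\lesssim R\,w(R)^{1/4}.\tag{4.1}$$

For $c>0$ this says only that $\sigma=O_\infty(r^{-1})$ and $\int|\sigma|^2/r<\infty$. In general $w$ is nonincreasing, so $\int_1^\tau w^{1/4}\ge\frac\tau2w(\tau)^{1/4}$ for $\tau\ge2$. Thus (4.1) implies
$$w(R)\le w(\tau)\lesssim(R/\tau)^4w(R)\qquad(\tfrac12\le\tau\le R).\tag{4.2}$$
By (4.2), passing to a comparable radius changes $w$ by a bounded factor. Admissibility is therefore independent of the chart.

**Theorem 4.2.**

1. *If $(h,\sigma,c)$ is admissible, then (1.3) has exactly one positive solution with $\phi\to c$ at infinity. The pair $(g,k)=(\phi^4h,\phi^{-2}\sigma)$ is a maximal borderline solution of (1.1). Its radius $\rho$ and the factor $\phi$ satisfy*
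$$\phi^8\approx w,\qquad \rho\approx rw^{1/4},\qquad \int_{1\le r\le R}\frac{|k|_g^2}{\rho}\,dv_g\approx\log\frac{w(1)}{w(R)}.\tag{4.3}$$
2. *Every maximal borderline solution on $M$ arises from an admissible triple. The triple is unique up to $(h,\sigma,c)\mapsto(\lambda^4h,\lambda^{-2}\sigma,\lambda^{-1}c)$, $\lambda>0$.*

**Remark 4.3.** By (4.3), $c>0$ if and only if $\int|k|^2\rho^{-1}dv_g<\infty$. This is the integrability required of $k$ in the weak borderline class. Every maximal solution that violates it lies on the branch $c=0$.

### 4.3 Existence

Let $G$ be the Green operator of $-\Delta_h$. For $F\ge0$ put
$$\mathcal I_F(R)=\int_M\frac{F}{\max(r,R)}\,dv_h.$$
By Lemma A.2, for $R=r(p)\ge1$ and all small $\theta>0$,
$$C^{-1}\mathcal I_F(R)\le GF(p)\le C\theta^{-1}\mathcal I_F(R)+C\theta^2R^2\sup_{R/2\le r\le2R}F.\tag{4.4}$$

*Proof of Theorem 4.2, part 1.*

**Step 1: a linear potential.** Let $F=|\sigma|^2w^{-7/8}$, which is locally Lipschitz. By (4.1), $F\lesssim r^{-2}w^{1/8}$. The definition of $w$ gives
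$$\int_{r\ge R}\frac Fr=\int_R^\infty w^{-7/8}(-w')\,d\tau=8\big(w(R)^{1/8}-c\big).$$
By (4.2),
$$\frac1R\int_{B_R}F\lesssim\frac{w(R)^{1/8}}{R^{1/2}}\int_{B_R}r^{-5/2}\lesssim w(R)^{1/8}.$$
So $U=GF$ is finite, and (4.4) with a fixed $\theta$ yields
$$c+U\approx w^{1/8}.\tag{4.5}$$
Also $F\lesssim r^{-2}$ and $\int F/r<\infty$, so $U\to0$ by Lemma A.2.

**Step 2: barriers.** Put $\phi_\pm=c+\Lambda^{\pm1}U$ with $\Lambda\ge1$. Then $0<\phi_-\le c+U\le\phi_+$ and
$$-8\Delta\phi_\pm=8\Lambda^{\pm1}|\sigma|^2w^{-7/8}.$$
By (4.5), for large $\Lambda$ the function $\phi_+$ is a supersolution of (1.3) and $\phi_-$ is a subsolution. Solve between them on $B_R$, and let $R\to\infty$ using interior estimates. We obtain a smooth solution with $\phi_-\le\phi\le\phi_+$. Hence $\phi\to c$ and $\phi^8\approx w$.

If $\phi_1,\phi_2$ are two positive solutions tending to $c$, then $\phi_1-\phi_2$ tends to zero and is subharmonic where it is positive. The maximum principle and symmetry give $\phi_1=\phi_2$.

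**Step 3: the new chart.** On $\{R/4\le r\le4R\}$, the function $\tilde\phi=\phi/w(R)^{1/8}$ is bounded above and below, by (4.2). For the metric $R^{-2}h$ it solves
$$-8\Delta\tilde\phi=\frac{R^2|\sigma|_h^2}{w(R)}\,\tilde\phi^{-7}.$$
The coefficient is bounded with all derivatives, by (4.1). Elliptic regularity gives $d\log\phi=O_\infty(r^{-1})$.

The second condition in (4.1), together with (4.2), gives (2.3). The first gives $\phi^{-4}\sigma=O_\infty(r^{-1})$. Lemma 2.1 now shows that $(g,k)$ is borderline, with $\rho\approx rw^{1/4}$. Finally,
$$|k|_g^2\,\rho^{-1}dv_g\approx w^{-1}|\sigma|_h^2\,r^{-1}dv_h,$$
and the integral of the right side over $\{1\le r\le R\}$ is $\log(w(1)/w(R))$. ∎

### 4.4 The converse

*Proof of Theorem 4.2, part 2.* Let $(g,k)$ be a maximal borderline solution with radius $\rho$. Theorem 3.1 provides a scalar-flat metric $h=\psi^4g$. Put $\phi=1/\psi$ and $\sigma=\phi^2k$. By (2.2), $\sigma$ is TT and (1.3) holds.

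Lemma 2.1, applied to $(g,\psi)$, gives a chart in which $h$ is borderline. Its radius $r$ is an increasing function of $\rho$, and
$$\rho\approx r\phi^2,\qquad \frac{d\rho}{dr}\approx\phi^2,\qquad d\log\phi=O_\infty(r^{-1}),\qquad \sigma=O_\infty(r^{-1}\phi^4).\tag{4.6}$$

**Step 1: the constant $c$.** Let $F=\frac18|\sigma|^2\phi^{-7}=-\Delta_h\phi$. By (4.6), $F\lesssim r^{-2}\phi$. Comparison on the domains $B_R$ gives $GF\le\phi$. The function $\phi-GF$ is nonnegative and harmonic, so by Lemma A.1 it is a constant $c\ge0$. By (4.4), the function
$$\Theta(R)=c+\int_{r\ge R}\frac Fr\,dv_h$$
is finite, and $\phi\gtrsim\Theta(r)$ on $E$.

**Step 2: the reverse inequality.** Let $R=r(p)$. The last term in (4.4) is at most $C\theta^2\phi(p)$. Fixing $\theta$ small, we absorb it and get
$$\phi(p)\lesssim c+\mathcal I_F(R).$$
Since $r\phi^2\approx\rho$ and $\rho$ increases with $r$, we have $\phi\lesssim(R/r)^{1/2}\phi(p)$ on $B_R$. For $0<\vartheta<1$ with $\vartheta R\ge1$, it follows that
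$$c+\mathcal I_F(R)\le\Theta(\vartheta R)+\frac1R\int_{B_{\vartheta R}}F\le\Theta(\vartheta R)+C\vartheta^{1/2}\phi(p).$$
Fix $\vartheta$ small enough to absorb the last term. Then $\phi(p)\lesssim\Theta(\vartheta R)$. The values of $\phi$ on $S_R$ and $S_{\vartheta R}$ are comparable by (4.6), so
$$\phi\approx\Theta(r)\quad\text{on }E.\tag{4.7}$$
In particular $\phi$ is bounded and $F\lesssim r^{-2}$. Lemma A.2 gives $GF\to0$, that is, $\phi\to c$.

**Step 3: admissibility.** The coarea formula and (4.7) give
$$-(\Theta^8)'(R)=\Theta(R)^7\int_{S_R}\frac{|\sigma|^2\phi^{-7}}{r|\nabla r|}\approx\int_{S_R}\frac{|\sigma|^2}{r|\nabla r|}.$$
Integrating from $R$ to infinity, we get $\Theta(R)^8-c^8\approx\int_{r\ge R}|\sigma|^2/r$. Thus $w$ is finite and positive, and $w\approx\phi^8$. The first condition in (4.1) follows from (4.6). So does the second, because
$$\int_1^Rw^{1/4}\,d\tau\lesssim\rho(R)\approx R\,w(R)^{1/4}.$$

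Finally, $g$ determines $h$ up to a constant factor by Theorem 3.1. Once $h$ is fixed, $\phi$, $\sigma$ and $c$ are determined by $(g,k)$. ∎

## 5 Existence of Free Data

We now construct admissible tensors on an arbitrary borderline background. We use the weighted variational method of Corvino [Co], Chruściel–Delay [CD] and Delay [De]. The additional point is uniformity over all scales, on a background that may have approximate conformal symmetries.

**Proposition 5.1.** *Let $h$ be borderline and let $0<a<2$. There are an integer $L$ and an injective linear map $\xi\mapsto\sigma$, from bounded sequences $(\xi_j)_{j\in L\mathbb N}$ to TT tensors, such that $\sigma=O_\infty(r^{-1-a})$. If all $\xi_j\in[1,2]$, then*
$$\int_{e^j\le r\le e^{j+1}}\frac{|\sigma|^2}{r}\,dv_h\approx e^{-2aj}\qquad(j\in L\mathbb N).\tag{5.1}$$

*Proof.* Until the last step we use the metric $\hat h=r^{-2}h$ and its conformal Killing operator $\mathbb L$. Put $t=\log r$, $A_0=\{t\le1\}$, and $A_i=\{i\le t\le i+1\}$ for $i\ge1$. Fix $j\ge1$. All constants below are independent of $j$.

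**Step 1: a weighted Korn inequality.** By Lemma A.3, for adjacent indices $i,i'$,
$$\|X\|_{H^1(A_i\cup A_{i'})}\le C_0\big(\|\mathbb LX\|_{L^2(A_i\cup A_{i'})}+\|X\|_{L^2(A_{i'})}\big).\tag{5.2}$$
Fix $N\ge3$ with $e^N\ge4C_0$, and let $\varpi=\cosh(t-j)^{-N}$. Let $H$ be the Hilbert space of vector fields with
$$\|X\|_H^2=\|\varpi X\|_{L^2}^2+\|\varpi\nabla X\|_{L^2}^2<\infty.$$
Put $x_i=e^{-N|i-j|}\|X\|_{H^1(A_i)}$ and $l_i=e^{-N|i-j|}\|\mathbb LX\|_{L^2(A_i)}$. If $i\ne j$ and $i'$ is the neighbor of $i$ closer to $j$, then (5.2) gives
$$x_i\le\tfrac14x_{i'}+C_0(l_i+l_{i'}).$$
Each $i'$ occurs at most twice. Taking $\ell^2$ norms, and bounding $x_j$ by (5.2), we obtain
$$\|X\|_H\lesssim\|\varpi\,\mathbb LX\|_{L^2}+\|X\|_{L^2(A_j)}.$$

By Rellich's theorem on $[0,1]\times\mathbb S^2$, finitely many bounded linear conditions on $X|_{A_j}$ make $\|X\|_{L^2(A_j)}$ as small a multiple of $\|X\|_{H^1(A_j)}$ as we wish. So there is a closed subspace $V\subset H$, of codimension at most some $D$ independent of $j$, with
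$$\|X\|_H\lesssim\|\varpi\,\mathbb LX\|_{L^2}\qquad(X\in V).\tag{5.3}$$

**Step 2: projection.** Let $S$ be symmetric, trace-free and supported in $A_j$. By (5.3) and the Riesz representation theorem, there is a unique $X\in V$ such that $\hat\sigma_j=S-\varpi^2\mathbb LX$ satisfies
$$\int\langle\hat\sigma_j,\mathbb LY\rangle=0\qquad(Y\in V).\tag{5.4}$$
The left side is a functional on $H/V$ that depends linearly on $S$. Every $(D+1)$-dimensional space of tensors $S$ therefore contains a nonzero element for which (5.4) holds for all $Y\in H$. For this element $\hat\sigma_j$ is TT.

**Step 3: a lower bound.** Choose a symmetric trace-free $T$ supported in the interior of $A_j$, with $T(\nabla t,\cdot)=0$, $\|T\|_{L^2}=1$ and uniformly bounded derivatives. For instance, cut off and normalize $e^1\otimes e^1-e^2\otimes e^2$, where $e^1,e^2$ are orthonormal and orthogonal to $dt$. We apply Step 2 to the tensors
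$$S=\zeta(t)T,\qquad \zeta(t)=\sum_{n=1}^{D+1}b_n\cos(n\Lambda t),$$
and normalize the resulting element by $\sum b_n^2=1$.

Since $T(\nabla t,\cdot)=0$, we have $\operatorname{div}S=\zeta\operatorname{div}T$. Integration by parts in $t$ gives
$$\Big|\int\langle S,\mathbb LY\rangle\Big|\lesssim\Lambda^{-1}\|Y\|_H,\qquad \|S\|_{L^2}^2=\tfrac12+O(\Lambda^{-1}).$$
Taking $Y=X$ in (5.4) and using (5.3), we find $\|X\|_H\lesssim\Lambda^{-1}$. For a fixed large $\Lambda$, therefore,
$$\|\hat\sigma_j\|_{L^2(A_j)}\ge\tfrac12.\tag{5.5}$$
The field $X$ solves the uniformly elliptic system
$$\operatorname{div}\mathbb LX+2\,\mathbb LX(\nabla\log\varpi,\cdot)=\varpi^{-2}\operatorname{div}S.$$
Its coefficients and right side are bounded with all derivatives. Interior estimates give $|\nabla^nX|\le C_n\varpi^{-1}$, and hence
$$|\nabla^n\hat\sigma_j|\le C_ne^{-N|t-j|}.\tag{5.6}$$

**Step 4: summation.** Set
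$$\hat\sigma=\sum_{j\in L\mathbb N}\xi_je^{(2-a)j}\hat\sigma_j.$$
By (5.6), $|\nabla^n\hat\sigma|\le C_ne^{(2-a)t}$. On $A_j$, the terms other than the $j$-th contribute at most $Ce^{-L}e^{(2-a)j}\sup|\xi|$. For large $L$, (5.5) then gives
$$\|\hat\sigma\|_{L^2(A_j)}\approx|\xi_j|\,e^{(2-a)j}\qquad\text{whenever }|\xi_j|\ge\tfrac12\sup|\xi|.$$
In particular the map is injective. By (2.2), $\sigma=r^{-1}\hat\sigma$ is TT for $h$. The stated bounds follow from $|\sigma|_h=r^{-3}|\hat\sigma|_{\hat h}$ and $dv_h=r^3dv_{\hat h}$. ∎

*Proof of Theorem 1.2, part 3.* Let $h$ be the scalar-flat representative. Take $\sigma$ from Proposition 5.1 with $\xi_j\in[1,2]$, and $c=0$. Then $w\approx r^{-2a}$, so the triple is admissible. Theorem 4.2 gives a solution with
$$\phi\approx r^{-a/4},\qquad \rho\approx r^{1-a/2},\qquad \rho^2R_g=\rho^2|k|_g^2\approx r^{2+2a}|\sigma|_h^2.$$
By (5.1), the last quantity is bounded below at some point of each $A_j$, $j\in L\mathbb N$. The solution is thus strictly borderline. Distinct $\xi$ give distinct solutions.

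To see that the size is unbounded, suppose that $\Lambda^{-1}\delta\le g\le\Lambda\delta$ and $|k|\le\Lambda/|y|$ near infinity in some chart $y$. Then $|y|\approx\rho$. The function $\psi=1/\phi\approx\rho^{a/(4-2a)}$ solves $8\Delta_g\psi=|k|^2\psi$. Moser's Harnack inequality on dyadic annuli bounds its growth exponent in terms of $\Lambda$ alone. Hence $\Lambda\to\infty$ as $a\to2$, whatever the chart. ∎

## 6 Small Data with General Mean Curvature

### 6.1 Precise statement

On $\mathbb R^3$ define
$$\|T\|_{n,\gamma}=\sum_{j\le n}\sup\,\langle x\rangle^{\gamma+j}|\partial^jT|,\qquad \|(g,k)\|_n=\|g-\delta\|_{n,0}+\|k\|_{n-1,1}.$$
In this section the constants depend only on $s$ and $\beta$, and in Corollary 6.2 also on fixed auxiliary choices.

**Theorem 6.1.** *Fix $s\ge2$ and $0\le\beta<1$. Let $(h,\kappa)$ be a smooth pair on $\mathbb R^3$ for which*
$$\varepsilon=\|(h,\kappa)\|_{s+2},\qquad \eta=\|(\mathcal C_{Ham},\mathcal C_{Mom})(h,\kappa)\|_{s,2+\beta}$$
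*are sufficiently small. Then there are a smooth function $f$ and a smooth $h$-trace-free tensor $Z$, with*
$$\|df\|_{s,1+\beta}+\|Z\|_{s,1+\beta}\lesssim\eta,$$
*such that $(g,k)=(e^{4f}h,\;e^{2f}(\kappa+Z))$ solves (1.1).*

*Normalize $f(0)=0$, and let $\bar f$ be the average of $f$ over rotations. Then $y=e^{2\bar f}x$ is a global chart in which $\|(g,k)\|_s\lesssim\varepsilon+\eta$. If $(h,\kappa)$ is borderline in the chart $x$, then $(g,k)$ is borderline in the chart $y$.*

For $\beta=0$ one has $\eta\lesssim\varepsilon$, so the theorem applies to every small pair. A pair that already solves (1.1) is left unchanged.

*Proof.* **Step 1: the equations.** We have $\operatorname{tr}_gk=e^{-2f}\operatorname{tr}_h\kappa$. Applying (2.2) to the trace-free part of $k$, we find that (1.1) is equivalent to
$$\begin{aligned}8\Delta_hf&=\mathcal C_{Ham}(h,\kappa)-8|df|^2-2\langle\kappa,Z\rangle-|Z|^2,\\ \operatorname{div}_hZ&=-\mathcal C_{Mom}(h,\kappa)-4(\kappa+Z)(\nabla f,\cdot).\end{aligned}\tag{6.1}$$
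Take $Z$ to be the $h$-trace-free part of $\partial_iW_j+\partial_jW_i$. We use coordinate derivatives here, so that $u=(f,W)$ enters (6.1) only through $v=\partial u$. Growth of $u$ is then harmless. The system becomes
$$\mathcal Pu=\mathcal E+\mathcal N(v),\qquad \mathcal Pu=\big(\Delta f,\ \Delta W+\tfrac13\partial\operatorname{div}W\big),$$
with Euclidean operators in $\mathcal P$. Here $\mathcal E=(\frac18\mathcal C_{Ham},-\mathcal C_{Mom})(h,\kappa)$. The term $\mathcal N(v)$ consists of products $(h-\delta)\,\partial v$, $\partial h\,v$, $\kappa\,v$ and $v\,v$, with coefficients that are smooth functions of $h$.

**Step 2: the fixed point.** The operator $\mathcal P$ is elliptic and has a fundamental solution $\Gamma$ homogeneous of degree $-1$. Fix $0<\alpha<1$, and let $\mathcal X=C^{s,\alpha}_{1+\beta}$ and $\mathcal X'=C^{s-1,\alpha}_{2+\beta}$ be the weighted Hölder spaces with the indicated decay rates. For $F\in\mathcal X'$, the function
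$$u(x)=\int\big(\Gamma(x-z)-\Gamma(-z)\big)F(z)\,dz$$
solves $\mathcal Pu=F$. Since $0\le\beta<1$,
$$\int|x-z|^{-2}\langle z\rangle^{-2-\beta}dz\lesssim\langle x\rangle^{-1-\beta}.$$
This bound, and Schauder estimates for $u-u(x_0)$ on $B(x_0,\langle x_0\rangle/2)$, give $\|\partial u\|_{\mathcal X}\lesssim\|F\|_{\mathcal X'}$.

Moreover $\|\mathcal E\|_{\mathcal X'}\lesssim\eta$, $\mathcal N(0)=0$, and
$$\|\mathcal N(v)-\mathcal N(v')\|_{\mathcal X'}\lesssim(\varepsilon+\|v\|_{\mathcal X}+\|v'\|_{\mathcal X})\|v-v'\|_{\mathcal X}.$$
So $v\mapsto\partial\Gamma*(\mathcal E+\mathcal N(v))$ is a contraction on a ball of radius $C\eta$. Its fixed point is a gradient and solves (6.1). The system (6.1) is semilinear elliptic, so $u$ is smooth. If $(h,\kappa)$ is borderline, bootstrapping on the same balls gives $v=O_\infty(r^{-1})$.

**Step 3: the chart.** Since $|x||d\bar f|\lesssim\eta$, the map $x\mapsto y$ is a diffeomorphism of $\mathbb R^3$, and $\langle y\rangle\approx e^{2\bar f}\langle x\rangle$. Its Jacobian is $e^{2\bar f}J$, where $J=I+2x\otimes d\bar f$. We have
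$$\|J-I\|_{s,0}+\|f-\bar f\|_{s,0}\lesssim\eta.$$
In the chart $y$, the components of $g$ and $k$ are
$$e^{4(f-\bar f)}J^{-T}hJ^{-1},\qquad e^{-2\bar f}e^{2(f-\bar f)}J^{-T}(\kappa+Z)J^{-1}.$$
Since $\partial_y=e^{-2\bar f}J^{-T}\partial_x$, the bounds follow. In the borderline case the same computation applies at every order. ∎

### 6.2 Consequences

The next statement completes the proof of Theorem 1.2.

**Corollary 6.2.** *Let $s\ge2$ and let $\varepsilon>0$ be small.*

1. *There is a maximal borderline solution on $\mathbb R^3$ with $\|(g,k)\|_s\lesssim\varepsilon$ such that, for all $R\ge2$,*
$$\sup_{R\le|y|\le5R}|y|^2|\mathrm{Ric}_g|\gtrsim\varepsilon,\qquad \sup_{R\le|y|\le5R}|y||k|\gtrsim\varepsilon.$$
2. *Let $0<\beta<1$. Let $(g,k)$ solve (1.1) on $\{|x|\ge1\}$, with $\|(g,k)\|_{s+2}\le\varepsilon$ there. Then there is a complete solution $(g',k')$ on $\mathbb R^3$ with*
$$g'-g=O_s(\varepsilon r^{-\beta}),\qquad k'-k=O_{s-1}(\varepsilon r^{-1-\beta}).$$

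*Proof.* 1. Let $P_0\ne0$ be a smooth Euclidean TT tensor with compact support in $\{1<|x|<2\}$; such tensors exist by [De]. Put
$$P=\sum_{j\ge0}P_0(2^{-j}x),\qquad P'=\sum_{j\ge0}2^{-j}P_0(2^{-j}x).$$
Let $h=\delta+\varepsilon P$, and let $\kappa$ be the $h$-trace-free part of $\varepsilon P'$. The linearized constraints hold, so Theorem 6.1 applies with $\beta=0$ and $\eta\lesssim\varepsilon^2$. The solution is maximal, and in the chart $x$
$$\mathrm{Ric}_g=-\tfrac\varepsilon2\Delta P+O(\varepsilon^2r^{-2}),\qquad \kappa+Z=\varepsilon P'+O(\varepsilon^2r^{-1}).$$
Since $P_0$ has compact support, $\Delta P_0\ne0$. Also $|y|^2|\mathrm{Ric}_g|_g\approx r^2|\mathrm{Ric}_g|_\delta$ and $|y||k|_g\approx r|\kappa+Z|_\delta$. Each annulus in the statement contains some $\{2^j\le|x|\le2^{j+1}\}$ with $j\ge0$, so the lower bounds follow.

2. Let $\chi=0$ for $|x|\le\frac32$ and $\chi=1$ for $|x|\ge2$. Apply Theorem 6.1 to $(\delta+\chi(g-\delta),\chi k)$. The constraint error is compactly supported, so $\eta\lesssim\varepsilon$. Since $\beta>0$, the function $f$ has a limit at infinity. We subtract this limit, which does not affect (6.1). Then $f=O_s(\varepsilon r^{-\beta})$, and the claim follows. ∎

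In particular, an exterior solution of [CK26] that obeys (1.2) to order $s+2$ is asymptotic to a complete one.

## A Technical Lemmas

Throughout, $h$ is a borderline metric on $M$.

### A.1 Sobolev and Liouville properties

**Lemma A.1.** *We have $\|u\|_{L^6}\lesssim\|\nabla u\|_{L^2}$ for $u\in C_c^\infty(M)$. Nonnegative harmonic functions on $(M,h)$ are constant.*

*Proof.* Along each ray of $E$, Hardy's inequality gives
$$\int_1^\infty u^2\,dr\le4\int_1^\infty r^2(\partial_ru)^2\,dr.$$
Together with the Poincaré inequality on the connected set $B_2$, this yields $\|u/r\|_{L^2}\lesssim\|\nabla u\|_{L^2}$. Split $u$ with a fixed cutoff. The Sobolev inequalities on $B_2$ and on $\mathbb R^3$ then prove the first claim.

If $u$ is harmonic with $\inf u=0$, then $\min_{S_R}u=\min_{B_R}u\to0$. Harnack's inequality gives $\max_{B_R}u=\max_{S_R}u\to0$, so $u=0$. ∎

### A.2 The potential lemma

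**Lemma A.2.** *The bound (4.4) holds for continuous $F\ge0$. If also $F\lesssim r^{-2}$ and $\int F/r<\infty$, then $GF\to0$ at infinity.*

*Proof.* The manifold $(M,h)$ has bounded geometry and is roughly isometric to $\mathbb R^3$. Balls of radius $\tau$ have volume $\approx\tau^3$. The scale-invariant Poincaré inequality holds, because it is preserved by rough isometries of such manifolds [CS]. By the theorem of Grigor'yan and Saloff-Coste [SC, Chapter 5], volume doubling and this inequality imply two-sided Gaussian bounds for the heat kernel. Integrating them in time gives
$$G(p,q)\approx d(p,q)^{-1}.$$

Let $R=r(p)$. The lower bound in (4.4) follows from $d(p,q)\lesssim\max(r(q),R)$. If $d(p,q)\ge\theta R$, then
$$\max(r(q),R)\le R+Cd(p,q)\lesssim\theta^{-1}d(p,q).$$
For small $\theta$, the remaining ball $\{d(p,\cdot)<\theta R\}$ lies in $\{R/2\le r\le2R\}$. The integral of $d(p,\cdot)^{-1}$ over it is $O(\theta^2R^2)$. This proves the upper bound.

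For the last claim, $\mathcal I_F(R)\to0$ by dominated convergence. Hence $\limsup GF\lesssim\theta^2$ for every small $\theta$. ∎

### A.3 The Korn inequality

**Lemma A.3.** *Inequality (5.2) holds with $C_0$ independent of $i$ and $i'$.*

*Proof.* Dain [Da] proved
$$\|X\|_{H^1}\lesssim\|\mathbb LX\|_{L^2}+\|X\|_{L^2}$$
for the Euclidean metric on bounded Lipschitz domains in dimension at least three. Freezing coefficients and a partition of unity extend this to compact Riemannian 3-manifolds with boundary.

Fix a metric on $A_i\cup A_{i'}$. If (5.2) failed for every constant, this inequality and Rellich's theorem would produce a nonzero conformal Killing field vanishing on $A_{i'}$. That is impossible, since such a field on a connected 3-manifold is determined by its 2-jet at one point.

Once (5.2) holds for one metric, it holds with twice the constant for all $C^1$-close metrics. After translation in $t$, the restrictions of $\hat h$ to $A_i\cup A_{i+1}$, $i\ge1$, form a precompact family of smooth metrics on $[0,2]\times\mathbb S^2$. A finite covering of its closure gives a uniform constant. The pair $A_0\cup A_1$ is one further fixed case. ∎
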